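\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Ends of unimodular random manifolds via a single mass transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A \emph{unimodular random manifold} (URM) is a random complete, connected, pointed Riemannian $d$-manifold $(M,p)$ whose law obeys the mass transport principle, recalled in Definition \ref{unimodulardef}. Finite volume manifolds, their regular covers, and random leaves of foliations with an invariant measure are all examples. This note gives a simpler proof of the theorem of Biringer and Raimbault \cite{BR} on the ends of a URM.

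Write $\E(M)$ for the space of ends of $M$. An end has \emph{infinite volume} if all of its neighborhoods do, and \emph{finite volume} otherwise. Let $\E_\infty(M)\subset\E(M)$ be the closed set of infinite volume ends.

\begin{theo}[Biringer--Raimbault]\label{main}
Almost surely, a URM $(M,p)$ has the following properties:
\begin{enumerate}
\item $\E_\infty(M)$ has at most two points or is a Cantor set,
\item if some end of $M$ has finite volume, then the finite volume ends accumulate at every point of $\E_\infty(M)$,
\item if $d=2$ and $M$ has positive genus, then every end in $\E_\infty(M)$ has infinite genus.
\end{enumerate}
\end{theo}

No assumption is made on curvature, injectivity radius, orientability or ergodicity. In \cite[\S 2]{BR}, the theorem is used to show that an orientable unimodular random surface with bounded curvature and infinite volume has one of twelve topological types. We do not repeat that deduction.

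\subsection{Motivation, definitions and earlier work}\label{definitionssec}

Let $\M^d$ and $\M^d_2$ be the spaces of isometry classes of complete, connected Riemannian $d$-manifolds with one and two base points, respectively. Both carry the \emph{smooth topology} \cite{AB}: the manifolds near a given one are those into which a large ball of it embeds, respecting base points, by a map that is $C^\infty$-close to being isometric. We call such maps \emph{almost isometries}. On a fixed compact set, they change volumes and distances arbitrarily little.

\begin{definition}\label{unimodulardef}
A Borel probability measure $\nu$ on $\M^d$ is \emph{unimodular} if every Borel function $f:\M^d_2\to[0,\infty)$ satisfies the \emph{mass transport principle} (MTP)
\begin{equation}\label{MTP}
\int_{\M^d}\int_M f(M,p,q)\,dq\,d\nu(M,p)=\int_{\M^d}\int_M f(M,q,p)\,dq\,d\nu(M,p),
\end{equation}
where $dq$ is Riemannian volume. A URM is a random element of $\M^d$ with such a law.
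\end{definition}

The definition presupposes that the inner integrals in \eqref{MTP} are Borel functions of $(M,p)$, and we use this standard fact freely.

Theorem \ref{main} descends from Hopf's theorem on ends of groups \cite{Hopf}. Its other ancestors are the work of Ghys on generic leaves of compact laminations \cite{Ghys}, and that of Lyons--Schramm \cite{LS} and Aldous--Lyons \cite{AL} on random graphs. The proof in \cite{BR} uses a different transport for each of the three assertions. Each time, the transported mass is bounded by examining the relative positions of two separating balls and showing that they must meet.

Two later treatments extend (1) and (2) to metric measure spaces. Khezeli \cite[Proposition 5.14]{Kh} shows that a nonempty, invariantly defined subset accumulates at every infinite volume end. To exclude isolated ends, he attaches to each of them a bounded set, again built from separating sets that meet pairwise. Levit and Silman \cite{LeSi} work with stationary measures, and also treat surfaces. Their `no geometric core' principle rests on return time theorems for Markov chains and a construction of reflected random walks. See also \cite{HK} for stationary Schreier graphs, and \cite{GLLN} for recent work on the dynamics of URMs with a given number of ends.

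Our proof uses one $\{0,1\}$-valued transport, \emph{whose bound holds by definition}. Given an invariantly defined set $A\subset M$, each point pays the points of $A$ that it can see before it has seen more than $V$ units of volume of $A$. So nobody pays more than $V$. If $A$ has finite volume in a neighborhood of an end and $V$ is large, the whole neighborhood pays the base point, and the MTP forces that neighborhood to have finite volume. It follows that the way a ball about the base point sits in $M$ is repeated far out in every infinite volume end. All three assertions can be read off from such a repetition. There is no case analysis of pairs of separating sets, no auxiliary core to construct, and no random walk or ergodic theorem.

\subsection{Acknowledgements}

The strategy of first proving that Borel sets recur in all ends, and then applying this to properties of balls, is due to Ghys \cite{Ghys}. The statement of Lemma \ref{recurrence} is a variant of his `proposition fondamentale' and of the principles in \cite{Kh,LeSi} quoted above. It also refines the No-Core Principle of Ab\'ert--Biringer \cite{AB} for probability measures. Sending mass to the nearest points of an invariant set is a standard device in percolation theory, and the three features recorded in Definition \ref{profiledef} are essentially those used in \cite{BR}. Our contribution is the volume-truncated transport that proves Lemma \ref{recurrence}, and the resulting joint proof of (1)--(3). None of the results just cited is used below.

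\section{Ends, complements of balls and profiles}\label{ends}

Let $M$ be a complete, connected Riemannian manifold. We write $B(x,r)$ for the \emph{closed} ball, which is compact and connected, and $\N=\{1,2,\dots\}$.

Fix $p\in M$. An end $\xi$ of $M$ is a nested choice, for each $R\in\N$, of a component $U$ of $M\setminus B(p,R)$. We say that $\xi$ \emph{lies in} $U$. These components, together with the ends lying in them, form a neighborhood basis at $\xi$ in the space $M\cup\E(M)$, which does not depend on $p$. This space is compact and metrizable, and $\E(M)$ is closed and totally disconnected \cite{Fr}.

Let $C$ be a component of the complement of a ball. By compactness of $M\cup\E(M)$, if $C$ is unbounded then some end lies in $C$. If $C$ has infinite volume then some infinite volume end lies in $C$, since otherwise finitely many open sets of finite volume would cover the closure of $C$.

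When $d=2$, a \emph{handle} is a compact subsurface diffeomorphic to a one-holed torus or a M\"obius band. (One may also allow only one of the two kinds throughout.) A surface has positive genus if it contains a handle. An end has infinite genus if each of its neighborhoods contains infinitely many disjoint handles. For this it suffices that each neighborhood contain one, since any handle is missed by a smaller neighborhood.

The following lemma holds all the geometry that we need.

\begin{lem}\label{geodesics}
Let $U$ be a component of $M\setminus B(p,R)$. Then
\begin{enumerate}
\item[(a)] $M\setminus U$ is connected,
\item[(b)] $B(q,n)\subset U\cup B(p,2R+1)$ whenever $q\in U$ and $n\le\dist(q,p)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A minimizing geodesic from $y\notin U$ to $p$ stays in the component of $y$ until it reaches $B(p,R)$, and stays in that ball afterwards. So it avoids $U$.

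(b) If $y\in B(q,n)\setminus U$, a minimizing geodesic from $q$ to $y$ meets $B(p,R)$ at some point $z$. Then
\[
\dist(z,y)\le\dist(q,p)+1-\dist(q,z)\le\dist(z,p)+1\le R+1,
\]
and so $\dist(p,y)\le 2R+1$.
\end{proof}

\begin{definition}\label{profiledef}
Let $r\in\N$. A component of $M\setminus B(p,r)$ is \emph{big} if it has infinite volume, and \emph{small} if it is unbounded and has volume less than $1$. The \emph{$r$-profile} of $(M,p)$ is the triple $\pi_r(M,p)=(b,s,h)$, where $b$ and $s$ are the numbers of big and small components. We set $h=1$ if $d=2$ and the open $r$-ball about $p$ contains a handle, and $h=0$ otherwise.
\end{definition}

There are only countably many possible profiles.

\begin{lem}\label{borel}
The map $\pi_r$ is Borel on $\M^d$.
\end{lem}

\begin{proof}
Almost isometries carry handles to handles, so $h=1$ is an open condition.

For $(M,p,q)\in\M^d_2$, let $C_q$ be the component of $M\setminus B(p,r)$ containing $q$, or the empty set if there is none. For $n\in\N$, put
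\[
w_n(M,p,q)=\vol\{y\in C_q \mid \dist(p,y)<n\}.
\]
Every compact subset of $C_q$ lies in a compact connected $L\subset C_q$ containing $q$. As $\dist(p,L)>r$, a good enough almost isometry carries $L$ into the corresponding component for a nearby triple. Hence $w_n$ is lower semicontinuous, and $w=\sup_n w_n=\vol C_q$ is Borel. Now $C_q$ is big exactly when $w=\infty$, and small exactly when $w_n<w<1$ for all $n$, so both conditions are Borel.

Every component meets the open $(r+1)$-ball about $p$, as one sees by following a minimizing geodesic towards $p$. Therefore
\[
b=\int_{\{q\,\mid\,\dist(p,q)<r+1,\ C_q\text{ is big}\}}\frac{dq}{w_{r+1}(M,p,q)},
\]
since each big component contributes $1$. So $b$ is Borel, and the same formula with `small' for `big' shows that $s$ is Borel.
\end{proof}

\section{The proof of Theorem \ref{main}}

Fix a unimodular probability measure $\nu$ on $\M^d$. The next lemma is our only use of the MTP.

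\begin{lem}\label{recurrence}
Let $\mathcal A\subset\M^d$ be Borel, and for each $M$ write $A=\{x\in M\mid (M,x)\in\mathcal A\}$. For $\nu$-a.e.\ $(M,p)\in\mathcal A$, the following holds: if $R\in\N$ and $U$ is an infinite volume component of $M\setminus B(p,R)$, then $\vol(A\cap U)=\infty$.
\end{lem}

\begin{proof}
For $V\in\N$ and $q\in M$, let $N_V(q)$ be the union of those sets $A\cap B(q,n)$, $n\in\N$, that have volume at most $V$. These sets are nested, so $\vol N_V(q)\le V$.

The condition $p\in N_V(q)$ is Borel on $\M^d_2$: it says that $(M,p)\in\mathcal A$ and that, for some $n$, both $\dist(p,q)\le n$ and $\vol(A\cap B(q,n))\le V$. Applying \eqref{MTP} to its indicator function gives
\[
\int_{\M^d}\vol\{q\in M\mid p\in N_V(q)\}\,d\nu(M,p)=\int_{\M^d}\vol N_V(p)\,d\nu(M,p)\le V.
\]
So for $\nu$-a.e.\ $(M,p)$, the set $\{q\mid p\in N_V(q)\}$ has finite volume for every $V\in\N$.

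Take such an $(M,p)$ in $\mathcal A$, and let $U$ be a component of $M\setminus B(p,R)$ with $\vol(A\cap U)<\infty$. Choose an integer
\[
V\ge\vol(A\cap U)+\vol B(p,2R+1).
\]
For $q\in U$ and $n=\lceil\dist(q,p)\rceil$, the set $A\cap B(q,n)$ contains $p$, and has volume at most $V$ by Lemma \ref{geodesics}(b). Thus $p\in N_V(q)$ for every $q\in U$, and so $U$ has finite volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The maps $\pi_r$, $r\in\N$, have countably many level sets altogether, and these are Borel by Lemma \ref{borel}. So $\nu$-a.e.\ $(M,p)$ satisfies the conclusion of Lemma \ref{recurrence} for every level set that contains it. Fix such an $(M,p)$. If $\E_\infty(M)$ is empty there is nothing to prove, so let $\xi\in\E_\infty(M)$. Take any $R\in\N$ large enough that $\vol B(p,R)\ge1$, and let $U$ be the component of $M\setminus B(p,R)$ in which $\xi$ lies. These sets $U$ are arbitrarily small neighborhoods of $\xi$.

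Let $r\in\N$. The points of $U$ with the same $r$-profile as $p$ form a set of infinite volume, which is therefore unbounded. So there is an $x\in U$ with
\[
\pi_r(M,x)=\pi_r(M,p)\qquad\text{and}\qquad\dist(p,x)>R+r.
\]
The ball $B(x,r)$ is connected and misses $B(p,R)$, so it is contained in $U$. By Lemma \ref{geodesics}(a), the set $M\setminus U$ then lies in a single component of $M\setminus B(x,r)$. That component contains $B(p,R)$, so it is not small. In summary:
\begin{quote}
$U$ contains $B(x,r)$, every small component of $M\setminus B(x,r)$, and all but at most one of the big components.
\end{quote}
Each assertion now follows by taking $r$ large.

\smallskip

(1) Suppose $|\E_\infty(M)|\ge3$. For large $r$, the complement of $B(p,r)$ has at least three big components, and hence so does the complement of $B(x,r)$. Two of the latter are contained in $U$, so two distinct infinite volume ends lie in $U$. Thus $\xi$ is not isolated in $\E_\infty(M)$. As $\xi$ was arbitrary, $\E_\infty(M)$ is nonempty, compact, metrizable, totally disconnected and perfect. By Brouwer's theorem, such a space is a Cantor set.

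\smallskip

(2) Suppose $M$ has a finite volume end. The volume of the component of $M\setminus B(p,r)$ in which it lies tends to $0$ as $r\to\infty$, so for large $r$ that component is small. Then $M\setminus B(x,r)$ also has a small component. It is contained in $U$, and any end lying in it has finite volume. Thus $\xi$ is a limit of finite volume ends.

\smallskip

(3) Suppose $d=2$ and $M$ contains a handle. For large $r$, the open $r$-ball about $p$ contains it. Then $B(x,r)\subset U$ also contains a handle. Thus $\xi$ has infinite genus.
\end{proof}

\end{document}
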